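\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
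\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Purity over splinters without finite type hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the completion of a Noetherian local ring $(R,\fm)$ is a splinter if and only if every local map $R\to S$ of Noetherian local rings with $\dim(S)=\dim(R)+\dim(S/\fm S)$ is pure. Nothing is assumed about finite generation or residue fields. Consequently, an arbitrary morphism from a locally Noetherian scheme to an excellent scheme that is locally a splinter is strongly pure exactly when it is generizing. This extends Murayama's theorem on equidimensional morphisms beyond finite type. For morphisms of finite type we remove the Noetherian hypothesis instead, and we show that the two hypotheses cannot be removed together. The main ingredient is a factorization theorem that keeps track of systems of parameters. It also shows that over an excellent ring, the superheight of an ideal is attained in an algebra of finite type.
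\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
A ring map $R\to S$ is \textsl{pure} if it stays injective after tensoring with any $R$-module. A ring $R$ is a \textsl{splinter} if every module-finite map $R\to S$ that is surjective on spectra is pure. Regular rings \cite{Hoc73,And18} and normal domains containing $\mathbf{Q}$ are splinters.

Murayama showed that a Noetherian splinter $R$ is pure in many more algebras than the definition requires: $R\to S$ is pure whenever $\Spec(S)\to\Spec(R)$ is surjective, of finite type, and locally equidimensional \cite[Theorem A]{Mur25}. More precisely, let $Y$ be a locally Noetherian scheme whose local rings are splinters. Then every locally equidimensional morphism $f\colon X\to Y$ is \textsl{strongly pure}, meaning that all the maps $\cO_{Y,f(x)}\to\cO_{X,x}$ are pure \cite[Theorem B]{Mur25}. An earlier result in characteristic zero is \cite[Lemma 2.7]{CGM16}.

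Locally equidimensional morphisms are locally of finite type by definition. This excludes most maps of complete local rings, and most maps of local rings in formal and analytic geometry. The numerical content of equidimensionality, however, makes sense for any local map $(R,\fm)\to S$ of Noetherian local rings. It is the \textsl{dimension formula}
\begin{equation}\label{eq:dim}
\dim(S)=\dim(R)+\dim(S/\fm S),
\end{equation}
which says that a system of parameters of $R$ is part of a system of parameters of $S$.

\subsection{Main results}
Our first result determines the rings over which \eqref{eq:dim} alone forces purity.

\begin{alphthm}\label{thm:A}
Let $R$ be a Noetherian local ring. The completion $\widehat R$ is a splinter if and only if every local map $R\to S$ of Noetherian local rings satisfying \eqref{eq:dim} is pure.
\end{alphthm}

If $R$ has geometrically regular formal fibers, for instance if $R$ is excellent, then $\widehat R$ is a splinter if and only if $R$ is \cite[Theorem C]{DT23}. Thus a map from an excellent splinter $R$ to any Noetherian ring $S$ is pure provided that, for each maximal ideal $\fm\subseteq R$, some minimal prime of $\fm S$ has the same height as $\fm$.

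Some cases of the forward implication follow from earlier work. For regular $R$ it follows from the monomial theorem \cite{Hoc73,And18}, and for weakly $F$-regular $\widehat R$ from the theory of solid algebras \cite{Hoc94}. When the residue field extension is separable, it can be deduced from Cohen's structure theory and a theorem of Lyu \cite[Corollary 1.4]{Lyu25}.\medskip

Theorem \ref{thm:A} turns strong purity into a topological condition. A morphism is \textsl{generizing} if generizations lift along it. For ring maps, this is the going-down property.

\begin{alphthm}\label{thm:B}
Let $f\colon X\to Y$ be any morphism of locally Noetherian schemes. Suppose that $\widehat{\cO}_{Y,y}$ is a splinter for every $y\in Y$, as is the case if $Y$ is excellent and its local rings are splinters. The following are equivalent:
\begin{enumerate}[label=$(\alph*)$]
\item $f$ is strongly pure.
\item $f$ is generizing.
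\item $\cO_{Y,f(x)}\to\cO_{X,x}$ satisfies \eqref{eq:dim} for every $x\in X$.
\end{enumerate}
\end{alphthm}

If we keep the finite type hypothesis, then the base can be any splinter.

\begin{alphthm}\label{thm:C}
Let $Y$ be a scheme, not necessarily locally Noetherian, whose local rings are splinters. A morphism $f\colon X\to Y$ locally of finite type is strongly pure if and only if it is universally generizing. Both conditions hold if $f$ is locally equidimensional.
\end{alphthm}

Purity is a statement about linear equations. We obtain Theorem \ref{thm:A} from a statement about arbitrary polynomial equations, in which the base need not be a splinter. We write $R^+$ for the absolute integral closure of a domain $R$.

\begin{alphthm}\label{thm:D}
Let $R$ be an excellent normal local domain, and let $R\to S$ be a local map of Noetherian local rings satisfying \eqref{eq:dim}. A finite system of polynomial equations over $R$ that is solvable in $S$ is solvable in $(R^+)_\fM$ for some maximal ideal $\fM\subseteq R^+$. Moreover, for every $R$-module $M$,
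\[
\ker(M\to M\otimes_RS)\subseteq\ker(M\to M\otimes_RR^+).
\]
\end{alphthm}

In particular, $IS\cap R\subseteq IR^+$ for every ideal $I\subseteq R$. For $S$ module-finite over $\widehat R$, this inclusion is due to Smith \cite[Proposition 5.10]{Smi94}.

\subsection{Two examples}
One might hope for a common generalization of Theorems \ref{thm:B} and \ref{thm:C}, saying that every universally generizing morphism to a splinter is strongly pure. This is false. First, the completions in Theorem \ref{thm:B} cannot be omitted.

\begin{example}
By \cite[Theorem 8]{Hei93}, there is a Noetherian local UFD $R$ with $\widehat R=\mathbf{C}[[x,y,z]]/(x^2)$. As observed in \cite{DT23}, this ring is a splinter. Let $S=\widehat R/(x)$. Then $\Spec(S)\to\Spec(R)$ is a universal homeomorphism followed by a faithfully flat morphism, so it is surjective and universally generizing. Since $\widehat R\to S$ is not injective, $R\to S$ is not pure by \ref{P3} below.
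\end{example}

Second, the Noetherian hypothesis on $X$ cannot be omitted over any Noetherian local splinter of dimension at least two, even a regular one. The ideal membership below is the basic example for Brenner's continuous closure \cite{Bre06}.

\begin{example}
Let $R$ be a normal Noetherian local domain of dimension at least two. Choose a regular sequence $a,b$ in $R$, and set
\[
I=(a,b),\qquad B=R[a/b]\times R[b/a],\qquad S=R+IB\subseteq B.
\]
The map $R\to S$ is not pure, because $a^2b^2\notin(a^3,b^3)R$, while
\[
a^2b^2=b^3\cdot(a^2/b,\,0)+a^3\cdot(0,\,b^2/a)\in(a^3,b^3)S.
\]

We claim that $\Spec(S)\to\Spec(R)$ is surjective and universally generizing. We have $R[a/b]=R[U]/(bU-a)$, and similarly for $R[b/a]$. Hence every map from $R$ to a valuation ring extends to $B$, and so to $S$. This gives surjectivity. It also shows that for any $R$-algebra $R'$, each pair of primes $\fp_0\subseteq\fp_1$ of $R'$ lifts to some pair of primes $\fq_0\subseteq\fq_1$ of $R'\otimes_RS$. If $IR'\subseteq\fp_1$, then $\fq_1$ is the only prime over $\fp_1$, because $(IB)^2\subseteq IS$ and $R\to S/IB$ is surjective. Away from $V(I)$, the ring $S$ agrees with $B$ and is flat over $R$. Going-down therefore holds in both cases.
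\end{example}

\subsection{Description of proof}
After completing and cutting by parameters, we may assume in Theorem \ref{thm:A} that $R$ and $S$ are complete and have a common system of parameters. If the residue field extension is separable, then $S$ is module-finite over a formally smooth $R$-algebra with the same dimension as $R$, and Lyu's theorem applies. In general this construction breaks down, since a coefficient ring of $R$ need not map into a coefficient ring of $S$.

We instead work with one finitely generated subalgebra $C\subseteq S$ at a time. The parameters of $R$ can generate an ideal of small height in $C$. Theorem \ref{thm:factor} shows that the height can be restored in an algebra essentially of finite type over $C$. Its proof writes $S$ as a quotient of a power series ring $P$ and runs N\'eron--Popescu desingularization for a map into $P$ that need not be regular. The regularity of $P$ replaces the regularity of the map, as in Popescu's work over $\mathbf{Z}$ \cite{Pop19}. Each time inseparability obstructs the process, we remove the obstruction by deforming the map to $P[[\eps]]$.

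Algebras of finite type are then handled by constructing quasi-sections, an idea that goes back to \cite[\S14.5]{EGAIV}, and by using the conjugacy of the maximal ideals of $R^+$. Unlike the proof in \cite{Mur25}, this uses no ascent theorem for splinters, which is why it works over non-Noetherian bases.

\subsection*{Conventions}
Rings are commutative and unital, and local rings need not be Noetherian. Complete local rings are Noetherian. Given a ring map $D\to P$ and a prime $\fq\subseteq P$, we write $D_\fq$ for the localization of $D$ at the preimage of $\fq$. We say that $D$ is smooth \textsl{at $\fq$} if it is smooth at that preimage.

\section{Preliminaries}
\subsection{Purity and splinters}
We use the following standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item Pure maps are stable under composition and base change, and are surjective on spectra. If a composition $R\to S\to S'$ is pure, then so is $R\to S$.
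\item Faithfully flat maps and filtered colimits of pure maps are pure.
\item\label{P3} If $R$ is Noetherian local and $S$ is an $\widehat R$-algebra, then $R\to S$ is pure if and only if $\widehat R\to S$ is pure. Indeed, both conditions can be tested on the injective hull of the residue field \cite[Lemma 2.1$(e)$]{HH95}.
\end{enumerate}
For non-Noetherian rings, our definition of a splinter is that of \cite{AD21} and \cite{Lyu25}.

\begin{lemma}\label{lem:plus}
Let $R$ be a local ring.
\begin{enumerate}[label=$(\roman*)$]
\item If $R$ is a splinter, then $R$ is a normal domain and $R\to R^+$ is pure.
\item If $R$ is a normal domain, $\fM\subseteq R^+$ is a maximal ideal, and $M$ is an $R$-module, then the maps $M\to M\otimes_RR^+$ and $M\to M\otimes_R(R^+)_\fM$ have the same kernel.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$ we argue as in \cite{DT23}. If $ab=0$, then $R\to R/(a)\times R/(b)$ is pure with finitely presented cokernel, so it splits. A retraction sends $(1,0)$ or $(0,1)$ to a unit, so $a=0$ or $b=0$. If $a/b$ is integral over $R$, then $a\in bR[a/b]\cap R=bR$. Finally, $R^+$ is a filtered union of module-finite extensions.

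For $(ii)$, the $R$-algebra automorphisms of $R^+$ act transitively on its maximal ideals \cite[Theorem 9.3]{Mat89}. An element of $M$ that vanishes in one localization $M\otimes_R(R^+)_\fM$ thus vanishes in all of them, and hence in $M\otimes_RR^+$.
\end{proof}

\subsection{N\'eron--Popescu desingularization}
Popescu's theorem says that if $B\to S$ is a regular map of Noetherian rings, then every $B$-algebra map from a finite type $B$-algebra to $S$ factors through a smooth $B$-algebra \cite{Pop86}, \cite[Tag 07GC]{Stacks}. We also need some ingredients of its proof that hold without regularity. They involve \textsl{strictly standard} elements \cite[Tag 07C7]{Stacks}, which we use only through the following properties.

\begin{proposition}\label{prop:stacks}
Let $B$ be a Noetherian ring and let $C$ be a finite type $B$-algebra.
\begin{enumerate}[label=$(\roman*)$]
\item \textup{\cite[Tags 07CE and 07EZ]{Stacks}} There is a finite type $C$-algebra $C'$ with a $C$-algebra retraction $C'\to C$ and the following property. If $a\in C$ and $C[1/a]$ is smooth over $B$, then $C'[1/a]$ is smooth over $B$, and all large powers of $a$ are strictly standard in $C'$ over $B$.
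\item \textup{\cite[Tag 07CC]{Stacks}} Strictly standard elements remain so after base change on $B$.
\item \textup{\cite[Tag 07F0]{Stacks}} Let $C\to\Lambda$ be a $B$-algebra map. Let $\tau\in B$ be a nonzerodivisor on $B$ and on $\Lambda$ that is strictly standard in $C$ over $B$. Suppose that $C/\tau^8C\to\Lambda/\tau^8\Lambda$ factors through a finite type $B/(\tau^8)$-algebra $\bar D$. Then $C\to\Lambda$ factors through a finite type $B$-algebra $D$ that is smooth over $B$ at every prime of $\Lambda$ not containing $\tau$, and at every prime containing $\tau$ at which $\bar D$ is smooth over $B/(\tau^8)$.
\end{enumerate}
\end{proposition}

We need a version of $(iii)$ for several elements; compare \cite[Tag 07F8]{Stacks}. A sequence is \textsl{weakly regular} if each term is a nonzerodivisor modulo the preceding ones.

\begin{lemma}\label{lem:iterate}
Let $B$ be a Noetherian ring and let $C\to\Lambda$ be a $B$-algebra map with $C$ of finite type. Let $\tau_1,\dots,\tau_h\in B$ be strictly standard in $C$ over $B$, and suppose that $\tau_1^8,\dots,\tau_h^8$ is weakly regular on $\Lambda$. Set $J=(\tau_1^8,\dots,\tau_h^8)$, and suppose that $C/JC\to\Lambda/J\Lambda$ factors through a finite type $B/J$-algebra $\bar D$. Then $C\to\Lambda$ factors through a finite type $B$-algebra that is smooth over $B$ at every prime $\fr\subseteq\Lambda$ satisfying both of the following:
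\begin{enumerate}[label=$(\alph*)$]
\item $\tau_1^8,\dots,\tau_h^8$ is weakly regular on $B_\fr$.
\item Either $J\Lambda\not\subseteq\fr$, or $\bar D$ is smooth over $B/J$ at $\fr$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $h$. For $h=0$, take $\bar D$. For $h>0$, let $B'$ be the quotient of $B$ by its $\tau_1$-power torsion. The map $B\to\Lambda$ factors through $B'$, and $B\to B'$ is an isomorphism near the preimage of any prime satisfying $(a)$. After base change to $B'$, we may therefore assume that $\tau_1$ is a nonzerodivisor on $B$. Apply the inductive hypothesis to $\tau_2,\dots,\tau_h$ and the maps $B/(\tau_1^8)\to C/\tau_1^8C\to\Lambda/\tau_1^8\Lambda$. Then apply Proposition \ref{prop:stacks}$(iii)$ to $\tau_1$ and the resulting factorization.
\end{proof}

\subsection{Power series rings}
A \textsl{power series ring} is a ring $A=W[[X_1,\dots,X_n]]$, where $W$ is either a field or a complete DVR of characteristic zero whose maximal ideal is generated by a prime number $p$. By Cohen's theorem, these are exactly the complete unramified regular local rings. Such a ring is formally smooth over $\mathbf{Q}$, $\mathbf{F}_p$, or $\mathbf{Z}_{(p)}$ for its adic topology. This gives the following lifting property \cite[Tag 07NJ]{Stacks}.
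\begin{enumerate}[label=(L)]
\item\label{L} Let $B$ be a complete local ring that contains a field if $A$ does. Then every local map from $A$ to a quotient of $B$ lifts to a local map $A\to B$.
\end{enumerate}

\begin{lemma}\label{lem:jac}
Let $A$ be a power series ring, let $\fp\subseteq A$ be a prime, and let $r\in\fp$ satisfy $r\notin\fp^2A_\fp$. If $A$ has mixed characteristic and $p\in\fp$, assume also that $r\notin(\fp^2+pA)A_\fp$. Then there is a ring map
\[
\theta\colon A\longrightarrow A[[\eps]],\qquad \theta(a)=a+\partial(a)\eps+\cdots,
\]
such that $\partial(r)\notin\fp$.
\end{lemma}
\begin{proof}
Suppose that $W$ is a field, and set $h=\hgt(\fp)$. By Nagata's Jacobian criterion \cite[Theorem 30.10]{Mat89}, there are derivations $\partial_1,\dots,\partial_h$ of $A$ and elements $f_1,\dots,f_h\in\fp$ with $\det(\partial_if_j)\notin\fp$. The $\partial_i$ then induce an isomorphism $\fp A_\fp/\fp^2A_\fp\to\kappa(\fp)^h$, so one of them, say $\partial$, satisfies $\partial(r)\notin\fp$. By \ref{L}, the map $A\to A[[\eps]]/(\eps^2)$ given by $a\mapsto a+\partial(a)\eps$ lifts to the required $\theta$.

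Suppose that $A$ has mixed characteristic and $p\in\fp$. The same criterion gives a derivation of $A/pA$ taking $r$ outside $\fp/pA$. It defines a map $A\to A[[\eps]]/(\eps^2,p\eps)$, which we lift by \ref{L}.

Finally, suppose that $A$ has mixed characteristic and $p\notin\fp$. The ring $A[1/p]$ is Jacobson, and the regular locus of $A/(r)$ is open. Hence there is a maximal ideal $\fM\supseteq\fp$ of $A[1/p]$ with $r\notin\fM^2A_\fM$. The complete local domain $A/(\fM\cap A)$ has $p$ as a system of parameters, so it is module-finite over $W$. The minimal polynomial $g_i$ of the image of $X_i$ is therefore a separable distinguished polynomial over $W$. By Weierstrass division, $A[1/p]/(g_1(X_1),\dots,g_n(X_n))$ is a product of fields. Thus the $g_i(X_i)$ generate $\fM A_\fM$, and $r=\sum_ia_ig_i(X_i)$ in $A_\fM$ with some $a_j$ a unit. Then $\partial r/\partial X_j\equiv a_jg_j'(X_j)\not\equiv0$ modulo $\fM$, and we take $\theta$ to be the substitution $X_j\mapsto X_j+\eps$.
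\end{proof}

\section{Factoring maps to complete local rings}
This section proves the factorization result behind Theorems \ref{thm:A} and \ref{thm:D}.

\begin{theorem}\label{thm:factor}
Let $C\to S$ be a map from an excellent ring to a complete normal local domain. Suppose that $x_1,\dots,x_d\in C$ map to a system of parameters of $S$. Then there is a factorization $C\to T\to S$ in which $T$ is a local domain essentially of finite type over $C$, the map $T\to S$ is local, and $x_1,\dots,x_d$ is part of a system of parameters of $T$.
\end{theorem}

We start with an auxiliary statement about power series rings. Its analogue over $\mathbf{Z}$ is proved in \cite{Pop19}. Steps \ref{st:1}--\ref{st:3} below follow the usual pattern of N\'eron--Popescu desingularization, and Step \ref{st:4} deals with inseparability.

\begin{lemma}\label{lem:core}
Let $A\to(P,\fn)$ be a local map between power series rings of the same characteristic. Every $A$-algebra map $C\to P$ with $C$ of finite type factors through a finite type $A$-algebra $D$ such that $D_\fn$ is regular.
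\end{lemma}
\begin{proof}
Let $Z(C)\subseteq\Spec(P)$ be the closed set of primes at which $C$ is not smooth over $A$. If $Z(C)=\emptyset$, take $D=C$. Otherwise, consider the pair consisting of $\dim Z(C)$ and the number of irreducible components of $Z(C)$ of that dimension. We use lexicographic induction on this pair, letting both $C$ and $A\to P$ vary.

Write $Z(C)=V(\fh)$ with $\fh$ radical, and fix a prime $\fq\supseteq\fh$ of height $h=\hgt(\fh)$. Our first aim is to find a factorization $C\to C'\to P$ with $C'$ of finite type such that
\begin{equation}\label{eq:aim}
C'_\fq\text{ is regular, and every prime of height}\le h\text{ in }Z(C')\text{ lies in }Z(C).
\end{equation}
If $h=0$, the image of $C$ in $P$ satisfies \eqref{eq:aim}. We therefore assume that $h>0$ in Steps \ref{st:1}--\ref{st:3}.

\begin{step}\label{st:1}
Construction of strictly standard elements.
\end{step}
We have $\fh P_\fq=\fq P_\fq$. By prime avoidance, in the form that allows one of the avoided ideals to be nonprime, there is a regular sequence $\pi_1,\dots,\pi_h\in\fh$ on $P$ that generates $\fq P_\fq$. Let $\fq,\fq_1,\dots,\fq_m$ be the minimal primes of $(\pi)=(\pi_1,\dots,\pi_h)$. These are all the primes of height $\le h$ containing $(\pi)$. Map the polynomial ring $B=A[t_1,\dots,t_h]$ to $P$ by $t_i\mapsto\pi_i$.

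Choose finitely many elements $a_j\in C$ cutting out the nonsmooth locus of $C$ over $A$. For large $N$, each $\pi_i^N$ lies in $\sum_ja_jP$. Hence $C\to P$ extends to a $B$-algebra map
\[
C_1=C[t_i,w_{ij}]\Big/\Bigl(t_i^N-\sum_ja_jw_{ij}\Bigr)_{1\le i\le h}\longrightarrow P.
\]
Each $C_1[1/a_j]$ is smooth over $B$, and hence so is each $C_1[1/t_i]$. Proposition \ref{prop:stacks}$(i)$ gives a factorization $C_1\to C_2\to P$ and an integer $c\ge1$ such that $C_2$ is smooth over $B$ outside $Z(C)$, and the $t_i^c$ are strictly standard in $C_2$ over $B$. Set $J=(t_1^{8c},\dots,t_h^{8c})\subseteq B$, and write $C_2=B[U]/I$ for a finite set of variables $U$.

\begin{step}\label{st:2}
Solving the equations of $C_2$ modulo $J$ near $\fq$.
\end{step}
Let $F_0=B[U,v]$. Map it to $P$ by using $B[U]\to C_2\to P$ and sending $v$ to an element of $\fq\setminus\bigcup_l\fq_l$. We construct finite type $B$-algebras $F_0\to F_1\to\cdots\to P$ such that:
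\begin{enumerate}[label=$(\roman*)$]
\item $F_n$ is smooth over $B$ outside $V(\pi)$ and at $\fq_1,\dots,\fq_m$.
\item $(F_n)_\fq$ is regular.
\item The maximal ideal of $(F_n)_\fq$ maps into $(t)(F_{n+1})_\fq$.
\end{enumerate}
Suppose that $F_n$ satisfies $(i)$ and $(ii)$. The $t_i$ are part of a regular system of parameters of $(F_n)_\fq$, because they map to a regular system of parameters of $P_\fq$. Complete them to a regular system of parameters with elements $r_j\in F_n$. Since $v\in F_n$, prime avoidance lets us choose the $r_j$ to map outside every $\fq_l$. As $\fq P_\fq=(\pi)P_\fq$, the map $F_n\to P$ extends to
\[
F_{n+1}=F_n[e_j,g_{ij}]\Big/\Bigl(e_jr_j-\sum_it_ig_{ij}\Bigr)_j
\]
in such a way that each $e_j$ maps outside $\fq$. After inverting one $t_i$, or all the $r_j$, the map $F_n\to F_{n+1}$ becomes a polynomial extension. This gives $(i)$. In the regular local ring $F_n[e_j,g_{ij}]_\fq$, the $t_i$ and $r_j$ are part of a regular system of parameters and the $e_j$ are units. So the relations defining $F_{n+1}$ are also part of a regular system of parameters. This gives $(ii)$, and $(iii)$ is immediate from the relations.

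We claim that $I$ maps into $(t)^n(F_n)_\fq$ for all $n$. This is trivial for $n=0$. Let $f\in I$, and suppose that $f=\sum_{|\alpha|=n}b_\alpha t^\alpha$ in $(F_n)_\fq$. Since $f$ maps to zero in $P_\fq$ and the $\pi_i$ form a regular system of parameters there, each $b_\alpha$ lies in the maximal ideal of $(F_n)_\fq$. By $(iii)$, we get $f\in(t)^{n+1}(F_{n+1})_\fq$, proving the claim.

Now fix $n=8ch$ and set $F=F_n$. Since $(t)^n\subseteq J$, both $I$ and $v^n$ map into $JF_\fq$.

\begin{step}\label{st:3}
Construction of $C'$.
\end{step}
Set $C_3=C_2\otimes_BF$ and $\bar C=C_3/JC_3$. By Step \ref{st:2}, sending $U$ to $U$ defines an $F$-algebra map $\bar C\to F_\fq/JF_\fq$ that is compatible with the maps to $P_\fq/JP_\fq$. Let $K$ be its kernel. Then $v^n\in K$ and $(\bar C/K)_\fq=F_\fq/JF_\fq$. Moreover, the image of $K$ in $P/JP$ is killed by some $\sigma\in P\setminus\fq$. Sending a new variable $s$ to $\sigma$, we obtain a factorization
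\[
\bar C\longrightarrow\bar D=\bar C[s]/(sK)\longrightarrow P/JP.
\]
Since $\bar D[1/s]=(\bar C/K)[s,1/s]$, the algebra $\bar D$ is smooth over $F/JF$ at $\fq$. Since $\bar D[1/v]=\bar C[1/v]$, it is also smooth over $F/JF$ at every $\fq_l\notin Z(C)$.

Apply Lemma \ref{lem:iterate} to $F\to C_3\to P$ and the elements $t_i^c$. Condition $(a)$ of that lemma holds outside $V(\pi)$ and at the $\fq_l$, because $F$ is flat over $B$ there. It holds at $\fq$ because the $t_i$ are part of a regular system of parameters of $F_\fq$. We obtain $C_3\to C'\to P$, where $C'$ is smooth over $F$ outside $V(\pi)$, at $\fq$, and at every $\fq_l\notin Z(C)$. Properties $(i)$ and $(ii)$ of $F$ now give \eqref{eq:aim}.\medskip

Replacing $C$ by $C'$ does not increase the pair on which we induct, and decreases it if $\fq\notin Z(C')$. From now on we may therefore assume that $C_\fq$ is regular and that $\fq\in Z(C)$.

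Let $\delta(C,\fq)$ be the dimension of $H_1(\mathrm{NL}_{C/A}\otimes_C\kappa(\fq))$, where $\mathrm{NL}$ is the naive cotangent complex. Concretely, if $C$ is cut out near $\fq$ by a regular sequence of length $\ell$ in a polynomial ring over $A$, then $\delta(C,\fq)$ is $\ell$ minus the rank of the Jacobian matrix at $\fq$. It vanishes exactly when $C$ is smooth over $A$ at $\fq$.

\begin{step}\label{st:4}
Set $P^*=P[[\eps]]$, and identify $\Spec(P)$ with $V(\eps)\subseteq\Spec(P^*)$. There are a lift $A\to P^*$ of $A\to P$, a finite type $A$-algebra $C^*$ with an $A$-algebra map to $P^*$, and an element $E\in C^*$ mapping to $\eps$, such that:
\begin{enumerate}[label=$(\roman*)$]
\item $C\to P$ factors as $C\to C^*/(E)\to P^*/(\eps)$.
\item $Z(C^*)\subseteq Z(C)$.
\item $C^*_\fq$ is regular and $\delta(C^*,\fq)=\delta(C,\fq)-1$.
\end{enumerate}
\end{step}
Write $C=Q/\fa$, where $Q$ is a polynomial ring over $A$. The ideal $\fa Q_\fq$ is generated by elements $r_1,\dots,r_\ell\in\fa$ that are part of a regular system of parameters of $Q_\fq$. Since $\delta(C,\fq)>0$, we can choose them so that the row of the Jacobian matrix belonging to $r_1$ vanishes at $\fq$. If $P$ has mixed characteristic and $p\in\fq$, then $p\notin\fq^2P_\fq$. In that case $p$ is a regular parameter of $C_\fq$, so $r_1,\dots,r_\ell,p$ is part of a regular system of parameters of $Q_\fq$.

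The map $Q\to P$ extends to the completion $\widehat Q$ of $Q_\fn$, which is a power series ring. Since $Q$ is excellent, the map $Q_\fq\to\widehat Q_\fq$ is flat with regular closed fiber. A regular system of parameters of $Q_\fq$ therefore extends to one of $\widehat Q_\fq$, and Lemma \ref{lem:jac} applies to $r_1\in\widehat Q$. With $\theta$ as in that lemma, let $\psi$ be the composition
\[
Q\longrightarrow\widehat Q\overset{\theta}{\longrightarrow}\widehat Q[[\eps]]\longrightarrow P^*.
\]
We use $\psi$ to make $P^*$ an $A$-algebra. The map $\psi$ lifts $Q\to P$, so $\psi(\fa)\subseteq(\eps)$. Moreover, $\psi(r_1)/\eps$ is a unit at $\fq$. Sending $E$ to $\eps$ extends $\psi$ to the extended Rees algebra
\[
C^*=Q[E,\fa/E]\subseteq Q[E,1/E].
\]
The quotient $C^*/(E)=\bigoplus_{i\ge0}\fa^i/\fa^{i+1}$ is a $C$-algebra, which gives $(i)$.

The ring $C^*[1/E]=Q[E,1/E]$ is smooth over $A$. Over an open subset of $\Spec(Q)$ on which $\fa$ is generated by a regular sequence $(f_j)$, the ring $C^*$ has the presentation $Q[E,z_j]/(f_j-Ez_j)$. Its Jacobian matrix contains that of the $f_j$ as a set of columns. Hence $C^*$ is smooth at each point of $V(\eps)$ at which $C$ is smooth, which gives $(ii)$.

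At $\fq$, we use this presentation with $f_j=r_j$. There $C^*/(E)$ agrees with $C[z_1,\dots,z_\ell]$, which is regular, and $E$ is a nonzerodivisor. So $C^*_\fq$ is regular. The Jacobian matrix at $\fq$ consists of the old matrix, zero columns for the $z_j$, and the column $(-z_1,\dots,-z_\ell)$ for $E$. The first row of the old matrix is zero, while $z_1$ is a unit at $\fq$. The rank therefore increases by one, which gives $(iii)$.

\begin{step}
End of the induction.
\end{step}
Suppose that the lemma holds for $C^*\to P^*$, with factorization $C^*\to D^*\to P^*$. Since $\eps$ is a regular parameter of $P^*$, the element $E$ is a regular parameter of $D^*_\fn$. By Step \ref{st:4}$(i)$, the algebra $D=D^*/(E)$ then proves the lemma for $C\to P$. We may thus replace $C\to P$ by $C^*\to P^*$. This does not enlarge $Z(C)$, and after $\delta(C,\fq)$ such replacements, $Z(C)$ no longer contains $\fq$. The inductive hypothesis now applies.
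\end{proof}

To pass to singular targets, we give a name to the property we want.

\begin{definition}
Let $B$ be a Noetherian ring. A Noetherian local $B$-algebra $(S,\fn)$ is \textsl{approximable over $B$} if the following holds. For every finite type $B$-subalgebra $C\subseteq S$ and every ideal $\fa\subseteq C$ with $\sqrt{\fa S}=\fn$, there is a factorization $C\to T\to S$ of $B$-algebras, where $T$ is a local domain essentially of finite type over $B$, the map $T\to S$ is local, and
\[
\dim(T)\ge\dim(S)+\dim(T/\fa T).
\]
\end{definition}

When $\fa$ is generated by a system of parameters of $S$, the inequality says that these generators are part of a system of parameters of $T$. When verifying the definition, we may enlarge $C$ and extend $\fa$. In particular, we may assume that $\sqrt{\fa}$ contains any given finite subset of $\fn$.

\begin{lemma}\label{lem:approx}
\leavevmode
\begin{enumerate}[label=$(\roman*)$]
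\item If $A\to P$ is as in Lemma \ref{lem:core}, then $P$ is approximable over $A$.
\item If $B$ is a normal Noetherian domain and $B\to Q$ is a regular map to a Noetherian local ring, then $Q$ is approximable over $B$.
\item If $B$ is universally catenary and $Q$ is approximable over $B$, then so is $Q/\fP$ for every prime $\fP\subseteq Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, assume that $\sqrt{\fa}$ contains a regular system of parameters $y$ of $P$. Lemma \ref{lem:core} gives a factorization through a regular local ring $T=D_\fn$. The sequence $y$ is part of a regular system of parameters of $T$, so $\dim(T/\fa T)\le\dim(T)-\dim(P)$.

For $(ii)$, let $\fp\subseteq B$ be the preimage of the maximal ideal of $Q$. Assume that $\sqrt{\fa}$ contains the image of $\fp$ and a lift $y$ of a regular system of parameters of $Q/\fp Q$. Popescu's theorem gives a factorization through a local ring $T$ essentially smooth over $B$, with $T\to Q$ local. The ring $T$ is normal, hence a domain. As in $(i)$, the sequence $y$ is part of a regular system of parameters of $T/\fp T$. By flatness,
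\[
\dim(T/\fa T)\le\dim(T/\fp T)-\dim(Q/\fp Q)=\dim(T)-\dim(Q).
\]

For $(iii)$, set $S=Q/\fP$ and $e=\hgt(\fP)$, and let $\fa\subseteq C\subseteq S$ be given. Choose a finite type subalgebra $C_0\subseteq Q$ with image $C$. Choose a finite generating set $G$ of $\fP$ that contains generators of the ideal $\fP\cap C_0$ of $C_0$. There are $f_1,\dots,f_e\in\fP$, $c\in Q\setminus\fP$, and $N\ge1$ such that
\begin{equation}\label{eq:generic}
cg^N\in(f_1,\dots,f_e)\qquad\text{for all }g\in G.
\end{equation}
Let $C_1\subseteq Q$ be a finite type subalgebra that contains $C_0$, $G$, $c$, and the $f_i$, and in which \eqref{eq:generic} holds. Let $\fa_1\subseteq C_1$ be generated by $G$ and the preimage of $\fa$ in $C_0$. Approximability of $Q$, applied to $\fa_1$, gives a factorization $C_1\to T_1\to Q$.

Choose a prime $\fP_1\subseteq T_1$ that is minimal over $(f_1,\dots,f_e)$ and contained in the preimage of $\fP$. Then $\hgt(\fP_1)\le e$, and $G\subseteq\fP_1$ by \eqref{eq:generic}. Setting $T=T_1/\fP_1$, we get a factorization $C\to T\to S$ in which $T/\fa T$ is a quotient of $T_1/\fa_1T_1$. Since $T_1$ is a catenary local domain,
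\[
\dim(T)\ge\dim(T_1)-e\ge\dim(Q)-e+\dim(T_1/\fa_1T_1)\ge\dim(S)+\dim(T/\fa T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
The normalization of the image of $C$ in $S$ is module-finite over $C$ and contained in $S$. Replacing $C$ by a localization of this ring, we may assume that $C\subseteq S$ is a local inclusion of normal domains.

By Cohen's theorem, there are surjections $A\to\widehat C$ and $P\to S$ from power series rings of the same characteristic as $S$. By \ref{L}, the map $A\to\widehat C\to S$ lifts to $A\to P$. Parts $(i)$ and $(iii)$ of Lemma \ref{lem:approx} show that $S$ is approximable over $A$. Applying this to the image of $\widehat C$ and the ideal $(x_1,\dots,x_d)$, we obtain local maps $\widehat C\to T'\to S$. Here $T'$ is a local domain essentially of finite type over $\widehat C$ with a system of parameters of the form $x_1,\dots,x_d,z_1,\dots,z_n$.

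Write $T'=Q/\fP$, where $Q$ is the localization at a prime of a polynomial ring over $\widehat C$. The map $C\to Q$ is regular because $C$ is excellent. Parts $(ii)$ and $(iii)$ of Lemma \ref{lem:approx} show that $T'$ is approximable over $C$. Applying this to $C[z_1,\dots,z_n]\subseteq T'$ and the ideal generated by the $x_i$ and $z_j$ gives the required factorization $C\to T\to T'\to S$.
\end{proof}

\section{Proofs of the main theorems}
We begin with a criterion for algebras of finite type, stated at a generic point of the closed fiber.

\begin{proposition}\label{prop:ft}
Let $(R,\fm,k)$ be a normal local domain. Let $T$ be the localization of a finite type $R$-algebra at a prime minimal over the extension of $\fm$. Let $R[t]=R[t_1,\dots,t_e]\to T$ be a map from a polynomial ring that sends the $t_i$ to lifts of a transcendence basis over $k$ of the residue field of $T$. The following are equivalent:
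\begin{enumerate}[label=$(\alph*)$]
\item $R[t]\to T$ is injective.
\item For every $R$-algebra $R'$, generizations lift along $\Spec(R'\otimes_RT)\to\Spec(R')$ at every point lying over the closed point of $\Spec(T)$.
\end{enumerate}
These conditions hold if $R\to T$ is pure, or if $R$ is Noetherian and $\dim(T)=\dim(R)$. They imply:
\begin{enumerate}[label=$(\alph*)$,start=3]
\item Every finite type $R$-subalgebra of $T$ has an $R$-algebra map to $(R^+)_\fM$ for some maximal ideal $\fM\subseteq R^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $(a)$ fails, and let $F\ne0$ be in the kernel. Choose a valuation ring $(V,\fm_V,k_V)$ dominating $R$ with $k_V$ algebraic over $k$. Write $F=aF_0$, where $0\ne a\in V$ and $F_0\in V[t]$ is nonzero modulo $\fm_V$. The nonzero ring $k_V\otimes_RT$ is an algebra over the field $k_V\otimes_kk(t)=k_V(t)$, so $F_0$ is a unit in it. Hence $F_0$ divides an element $1-\mu u$ of $V\otimes_RT$, where $\mu\in\fm_V$ and $u\in V\otimes_RT$. This gives
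\[
a(1-\mu u)=0\quad\text{in }V\otimes_RT.
\]
Since $a\notin a\mu V$, the map $V\to V\otimes_RT$ is not pure, and so $R\to T$ is not pure. Also, a prime of $V\otimes_RT$ over $\fm_V$ lies over the closed point of $\Spec(T)$ and does not contain $1-\mu u$. All its generizations therefore contain $a$, so $(b)$ fails. Finally, if $R$ is Noetherian, then
\[
\dim(T)\le\dim\bigl(R[t]_{\fm R[t]}/(F)\bigr)<\dim(R),
\]
because $\fm T$ is primary to the maximal ideal of $T$.

It remains to show that $(a)$ implies $(b)$ and $(c)$. By $(a)$, there is a prime $\fp\subseteq T$ with $\fp\cap R[t]=0$. The closed fiber of $R[t]_{\fm R[t]}\to T/\fp$ is zero-dimensional, and its residue field is finite over $k(t)$. By Zariski's main theorem \cite[Tag 00Q9]{Stacks}, we have $T/\fp=B_\fn$, where $B\supseteq R[t]$ is an integral extension of domains and $\fn\subseteq B$ is a prime over $\fm$.

If $R'$ is a polynomial ring over $R$ in any set of variables, then $R'\otimes_RB$ is a domain that is integral over the normal domain $R'[t]$. So going-down holds for $R'\to R'[t]\to R'\otimes_RB$. Passing to quotients, it holds for every $R$-algebra $R'$. Every point considered in $(b)$ lies in $\Spec(R'\otimes_RB_\fn)$, so $(b)$ follows.

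For $(c)$, note that a finite type subalgebra of $T$ maps into $B'[1/g]$ for some module-finite $R[t]$-subalgebra $B'\subseteq B$ and some $g\in B'\setminus\fn$. By the Nullstellensatz, there is a maximal ideal $\fn'\supseteq\fm B'$ of $B'$ with $g\notin\fn'$. The residue field of $R^+$ at any maximal ideal is an algebraic closure of $k$. Embed $B'/\fn'$ in such a field, and lift the images of the $t_i$ to $R^+$. This defines a map $R[t]\to R^+$ whose kernel is contained in $\fn'$. By going-down, some prime $\fb\subseteq\fn'$ of $B'$ lies over this kernel. Then $B'/\fb$ is a module-finite extension domain of $R$, so it embeds in $R^+$. For a maximal ideal $\fM\subseteq R^+$ over $\fn'/\fb$, we obtain a map $B'[1/g]\to(R^+)_\fM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\xi$ be the generic point of an irreducible component of a fiber of $f$. By Lemma \ref{lem:plus}$(i)$, Proposition \ref{prop:ft} applies to $R=\cO_{Y,f(\xi)}\to T=\cO_{X,\xi}$. By Lemma \ref{lem:plus}, each map $R\to(R^+)_\fM$ is pure, so condition $(c)$ implies that $R\to T$ is pure. Thus purity of $R\to T$ is equivalent to $(a)$ and to $(b)$.

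Every $x\in X$ has a generization $\xi$ of this kind in its own fiber, and $\cO_{Y,f(x)}\to\cO_{X,\xi}$ factors through $\cO_{X,x}$. So $f$ is strongly pure if and only if it is pure at every such $\xi$. Similarly, after a base change, every point generizes to a generic point of a component of its fiber, and that point lies over some $\xi$ because field extensions are flat. So $f$ is universally generizing if and only if $(b)$ holds at every $\xi$. This proves the equivalence.

If $f$ is locally equidimensional, then \cite[Proposition 3.1]{Mur25} gives a quasi-finite morphism from a neighborhood of $\xi$ to $\mathbf{A}^e_Y$. It takes $\xi$ to the generic point of its fiber, and every irreducible component of the source dominates one of the target. Its coordinates define a map $R[t]\to T$ satisfying $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For the first assertion, let $C$ be a finite type $R$-algebra with an $R$-algebra map to $S$. We must map $C$ to some $(R^+)_\fM$. Let $x_1,\dots,x_d$ be a system of parameters of $R$. By \eqref{eq:dim}, it is a system of parameters of a quotient of $S$. Complete this quotient, kill a minimal prime of dimension $d$, and normalize. We obtain a map from $S$ to a complete normal local domain $S'$ in which $x_1,\dots,x_d$ is a system of parameters.

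Apply Theorem \ref{thm:factor} to $C\to S'$. Extend the $x_i$ to a system of parameters of the resulting local ring, and kill the added parameters. This gives a local ring $T$, essentially of finite type over $C$, with system of parameters $x_1,\dots,x_d$. Proposition \ref{prop:ft} applies to $R\to T$, and $\dim(T)=\dim(R)$. Its condition $(c)$ yields a map $C\to(R^+)_\fM$.

For the second assertion, an element of $M$ that vanishes in $M\otimes_RS$ vanishes in $M\otimes_RC$ for some finite type subalgebra $C\subseteq S$. It then vanishes in some $M\otimes_R(R^+)_\fM$, and hence in $M\otimes_RR^+$ by Lemma \ref{lem:plus}$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\widehat R$ is a splinter and that $R\to S$ satisfies \eqref{eq:dim}. Then $\widehat R\to\widehat S$ also satisfies \eqref{eq:dim}. By Lemma \ref{lem:plus}$(i)$, the excellent ring $\widehat R$ is a normal domain and is pure in its absolute integral closure. Theorem \ref{thm:D} shows that $\widehat R\to\widehat S$ is pure. Hence $R\to\widehat S$ is pure, and so is $R\to S$.

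Conversely, let $\widehat R\to S'$ be module-finite and surjective on spectra. Choose a quotient domain $S$ of $S'$ with $\dim(S)=\dim(R)$. Since $\widehat R$ is complete, $S$ is local. The map $R\to S$ satisfies \eqref{eq:dim}, so it is pure by hypothesis. By \ref{P3}, the map $\widehat R\to S$ is pure, and therefore so is $\widehat R\to S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Pure maps are surjective on spectra, which gives $(a)\Rightarrow(b)$. A local map of Noetherian local rings with the going-down property satisfies \eqref{eq:dim} by \cite[Theorem 15.1]{Mat89}, which gives $(b)\Rightarrow(c)$. Theorem \ref{thm:A} gives $(c)\Rightarrow(a)$.
\end{proof}

\section{An application to superheight}
The \textsl{superheight} of a proper ideal $I$ in a Noetherian ring $C$ is the largest height of a minimal prime of $IS$, as $S$ ranges over Noetherian $C$-algebras. Allowing only $C$-algebras of finite type gives the \textsl{finite superheight}. Koh proved that the two agree when $C$ is finitely generated over a field \cite{Koh88}. Theorem \ref{thm:factor} extends this to all excellent rings.

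\begin{corollary}
For every proper ideal $I$ in an excellent ring $C$, the superheight of $I$ equals its finite superheight.
\end{corollary}
\begin{proof}
Let $S$ be a Noetherian $C$-algebra in which $IS$ has a minimal prime of height $d$. Localize at this prime, complete, kill a suitable minimal prime, and normalize. We may then assume that $S$ is a complete normal local domain of dimension $d$ and that $IS$ is primary to its maximal ideal. There are a finite type $C$-subalgebra $C'\subseteq S$ and elements $x_1,\dots,x_d\in IC'$ that form a system of parameters of $S$.

Apply Theorem \ref{thm:factor} to $C'\to S$. Since the resulting map $T\to S$ is local, $IT$ is a proper ideal. Some quotient $\bar T$ of $T$ has $x_1,\dots,x_d$ as a system of parameters. The maximal ideal of $\bar T$ is then minimal over $I\bar T$ and has height $d$. Since $\bar T$ is a localization of a finite type $C$-algebra, the finite superheight of $I$ is at least $d$.
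\end{proof}

\end{document}
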